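\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Ma}{\mathrm{Ma}}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\numberwithin{equation}{section}

\begin{document}

\title{1-D Isentropic Euler flows: Self-similar vacuum solutions by explicit integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Jenssen's theorem on one-dimensional isentropic flows whose initial velocity and sound speed are multiples of $x^{1-\lambda}$ for $x>0$, $0<\lambda<1$, with a vacuum on $x<0$. According to the initial Mach number, there is a global self-similar flow with a stationary vacuum interface, with an accelerating interface, or with an accelerating interface and one shock. No phase portrait is needed. Time and position are written as explicit integrals depending on the Riemann invariants, and the required monotonicity is read off from the signs of the integrands. The shock is located by the intermediate value theorem. The argument covers all adiabatic exponents $1<\gamma\leq3$.
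\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}
The characteristic speeds of the Euler system coincide at a vacuum, and the motion of a vacuum interface is sensitive to the rate at which the sound speed $c$ vanishes there. An interface driven by the pressure is expected to carry a ``physical singularity,'' meaning that $c^2$ vanishes linearly \cite{liu}. Less is known about data that vanish at other rates \cite{ly,jm}.

Jenssen \cite{jen} settled this question for power-law data with H\"older decay. He showed that a global self-similar flow always exists, and that the initial Mach number decides whether the interface moves and whether it emits a shock. His proof follows trajectories of the nonlinear similarity ODEs. It involves seven critical points, continuation through infinity and through a sonic node, and an analysis of Hugoniot loci.

Here we prove the same theorem without these ODEs. As functions of the Riemann invariants, $t$ and $x$ solve a linear system, and self-similar flows come from its homogeneous solutions. Four such solutions have $t$ equal to the integral of a monotone function against a positive weight, so the signs of their derivatives are evident. Apart from two borderline simple waves, each initial value problem is resolved by taking for $t$ a difference of two of these integrals. The signs then allow us to return to the physical plane. Only calculus is used.

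Section \ref{ss_euler} fixes the setting, and Section \ref{results} states the theorem and relates the proof to earlier work. The integrals are introduced in Section \ref{hodo}. Sections \ref{phys} and \ref{jumps} treat the physical singularity and the jump relations, and Section \ref{resolution} assembles the flows.

\section{Self-similar Euler flows}\label{ss_euler}
We study the system
\beq\label{euler}
	\rho_t+(\rho u)_x=0,\qquad (\rho u)_t+(\rho u^2+p)_x=0,\qquad p=a^2\rho^\gamma,
\eeq
with $a>0$ and $\gamma>1$. Put $c=\sqrt{p'(\rho)}$ and $\ell=\frac2{\gamma-1}$. Then $\rho$ is a constant multiple of $c^\ell$, and $p=\rho c^2/\gamma$. For $C^1$ flows with $c>0$, \eqref{euler} is equivalent to
\beq\label{riem}
	w_t+(u+c)w_x=0,\qquad z_t+(u-c)z_x=0,\qquad\text{where}\quad w:=u+\ell c,\quad z:=u-\ell c.
\eeq
Given $0<\lambda<1$, $u_+\in\RR$ and $c_+>0$, the initial data are
\beq\label{data}
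	(u,c)(0,x)=(u_+,c_+)\,x^{1-\lambda}\quad\text{for $x>0$},\qquad c(0,x)=0\quad\text{for $x<0$}.
\eeq
We write $\Ma:=u_+/c_+$, $w_+:=u_++\ell c_+$, $z_+:=u_+-\ell c_+$, and
\[
	\beta:=\frac1\lambda,\qquad n:=\frac{\lambda}{1-\lambda},\qquad\text{so that}\qquad
	n+1=n\beta=\frac1{1-\lambda},\qquad \beta-1=\frac1n .
\]

A flow is \emph{self-similar} if it is invariant under
$(t,x,u,c)\mapsto(\epsilon^nt,\epsilon^{n+1}x,\epsilon u,\epsilon c)$ for all $\epsilon>0$. It is then determined by its \emph{profile} $(\hat u,\hat c)$ at time $t=1$:
\beq\label{ss}
	(u,c)(t,x)=t^{1/n}(\hat u,\hat c)(\xi),\qquad \xi:=x/t^{\beta}.
\eeq
This is the form used in \cite{jen}, whose variables are $(V,C)=-\lambda(\hat u,\hat c)/\xi$. The curves $\xi=\text{const}$ have speed $\beta x/t$. Their Mach number relative to the gas is
\beq\label{q}
	q:=\frac{\beta x/t-u}{c}=\frac{\beta\xi-\hat u}{\hat c}.
\eeq

\begin{definition}\label{soln}
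A \emph{self-similar solution} of \eqref{euler}, \eqref{data} is a flow \eqref{ss} with a vacuum on $\xi\leq\xi_v$ and a piecewise $C^1$ profile with $\hat c>0$ on $(\xi_v,\infty)$, subject to the following. It solves \eqref{riem} on each $C^1$ piece, every jump satisfies the Rankine-Hugoniot and Lax conditions, and
\begin{align}
	(\hat u,\hat c)(\xi)&\to(\beta\xi_v,0)&&\text{as $\xi\downarrow\xi_v$},\label{bc}\\
	\xi^{\lambda-1}(\hat u,\hat c)(\xi)&\to(u_+,c_+)&&\text{as $\xi\uparrow\infty$}.\label{ic}
\end{align}
\end{definition}

By \eqref{bc} the interface moves with the gas, and the conserved quantities and their fluxes vanish continuously there. The flow is therefore a weak solution of \eqref{euler} on $\{t>0,\ x\in\RR\}$. It takes on the data \eqref{data} by \eqref{ic}, since $(u,c)=x^{1-\lambda}\xi^{\lambda-1}(\hat u,\hat c)$ for $x>0$.

Throughout, $f\sim h$ means $f/h\to1$, and $K$ denotes a positive constant that may change from one occurrence to the next.

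\section{Main results}\label{results}
We say that a solution has \emph{decay exponent} $\alpha$ if $\hat c(\xi)\sim K(\xi-\xi_v)^\alpha$ as $\xi\downarrow\xi_v$. At each time $t>0$ the sound speed then vanishes like the power $\alpha$ of the distance to the interface. As in \cite{jen}, the cases $\alpha>1$, $\alpha=1$ and $\alpha=\frac12$ are called $C^1$ decay, Lipschitz decay and a physical singularity.

\subsection{The theorem}
For $\gamma<3$ the following is Theorem 1 of \cite{jen}. The case $\gamma=3$ is sketched separately there.

\begin{theorem}\label{thm}
Let $0<\lambda<1$ and $1<\gamma\leq3$. For all $u_+\in\RR$ and $c_+>0$, the problem \eqref{euler}, \eqref{data} has a self-similar solution on $\{t>0,\ x\in\RR\}$ with the following properties.
\begin{itemize}
	\item[(a)] If $\Ma\geq\ell$, it is continuous and $\xi_v=0$, so the interface is at rest. The decay exponent is $1+n/\ell>1$ when $\Ma>\ell$, and $1$ when $\Ma=\ell$.
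	\item[(b)] If $-\ell\leq\Ma<\ell$, it is continuous, $\xi_v<0$, and the interface $x=\xi_vt^{1/\lambda}$ carries a physical singularity.
	\item[(c)] If $\Ma<-\ell$, it has exactly one discontinuity, an admissible 2-shock along $x=\xi_st^{1/\lambda}$. Here $\xi_v<\xi_s<0$, and the interface $x=\xi_vt^{1/\lambda}$ carries a physical singularity.
\end{itemize}
Thus the decay exponent for $t>0$ differs from the initial exponent $1-\lambda$, unless $\lambda=\frac12$ and $\Ma<\ell$.
\end{theorem}

\begin{remark}
The proof also shows that for $-\ell<\Ma<\ell$ the flow is $C^1$ wherever $c>0$, including on the sonic curve $q=1$. As in \cite{jen}, uniqueness is not asserted. We do not discuss the ranges $\lambda<0$ and $\gamma>3$.
\end{remark}

\subsection{Connections to other works}
The theorem is due to Jenssen \cite{jen}, as is the plan for (c) of joining an outer flow to an inner flow by a continuity argument. The closest later work we know of is that of Jang, Liu and Masmoudi \cite{jlm} on waiting time solutions. For $t>0$ their flows are those with $\Ma=-\ell$. They follow a simple wave up to the sonic curve, as we do, and then reach the vacuum by a barrier argument for the similarity ODEs.

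The tools below are classical. The linearization by the hodograph transformation goes back to Riemann \cite{rie}; see also \cite{cf,ll}. Using homogeneous solutions of a hodograph equation is a familiar device in transonic flow \cite{ll}. Our integrals are Euler-Poisson-Darboux integrals, a type applied to gas dynamics by Copson \cite{cop}, and on $(-1,1)$ their weight is the entropy kernel of \cite{lpt}. Hodograph methods have been used for shallow water with vacuum in \cite{mt,cfopp}. What we add is the choice of integrals in \eqref{choice}, together with the observation that their signs, and a matching argument in one variable, yield all of Theorem \ref{thm}. No result from the works just cited is used in the proof.

\section{Hodograph solutions and outline}\label{hodo}
From now on $1<\gamma\leq3$, that is, $\ell\geq1$. We use both $(u,c)$ and $(w,z)$ as coordinates on the half-plane $\{c>0\}=\{w>z\}$.

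\subsection{Four integrals}
Set
\[
	\phi_\pm(v):=\max(\pm v,0)^n,\qquad k(s):=|1-s^2|^{\frac{\ell-1}2},\qquad
	v:=u+\ell cs=\tfrac{1+s}2\,w+\tfrac{1-s}2\,z .
\]
For each pair $I,\phi$ in the table \eqref{table}, define
\beq\label{TX}
	T:=\int_I\phi(v)k(s)\,ds,\qquad X:=\int_I\big[u-cs-(1-\lambda)v\big]\phi(v)k(s)\,ds .
\eeq
The first column gives names to the four functions $T$.
\beq\label{table}
\begin{array}{c|cc|c|cc}
	T & I & \phi & \text{region} & T_w & T_z\\ \hline
	A_+ & (-1,1) & \phi_+ & w>0 & + & +\\
	A_- & (-1,1) & \phi_- & z<0 & - & -\\
	B_+ & (-\infty,-1) & \phi_+ & z>0 & - & +\\
	B_- & (1,\infty) & \phi_- & w<0 & - & +
\end{array}
\eeq

\begin{lemma}\label{integrals}
In each case $T$ and $X$ are $C^1$ on $\{c>0\}$, are homogeneous of degrees $n$ and $n+1$, and satisfy
\beq\label{hod}
	X_w=(u-c)T_w,\qquad X_z=(u+c)T_z.
\eeq
In the listed region $T>0$, and $T_w$, $T_z$ have the listed strict signs. Elsewhere $T=T_w=T_z=0$.
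\end{lemma}
\begin{proof}
Homogeneity is clear. Locally in $(u,c)$, the integrands vanish outside a fixed bounded $s$-interval, and $k$ is bounded there because $\ell\geq1$. If $\phi$ is mollified, the mollifications converge locally uniformly and their derivatives converge to $\phi'$ in $L^1_{\rm loc}$. The corresponding integrals over this interval therefore converge locally uniformly, together with their first derivatives. Hence $T$ and $X$ are $C^1$ and may be differentiated under the integral sign. In particular,
\[
	2T_w=\int_I(1+s)\phi'(v)k\,ds,\qquad 2T_z=\int_I(1-s)\phi'(v)k\,ds .
\]
As $s$ runs through $(-\infty,-1)$, $(-1,1)$, $(1,\infty)$, the variable $v$ runs through $(-\infty,z)$, $(z,w)$, $(w,\infty)$. Since $\pm\phi_\pm'>0$ wherever $\phi_\pm>0$, the regions and signs follow.

For \eqref{hod} we use $2\partial_w=\partial_u+\ell^{-1}\partial_c$ and $2\partial_z=\partial_u-\ell^{-1}\partial_c$, along with
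\[
	\big((1-\lambda)v\phi(v)\big)'=\phi(v),\qquad \big((1-s^2)k\big)'=-(\ell+1)sk .
\]
These give
\begin{align*}
	2\big[X_w-(u-c)T_w\big]=-2\big[X_z-(u+c)T_z\big]
	&=\int_I\big[c(1-s^2)\phi'(v)-(1+\ell^{-1})s\phi(v)\big]k\,ds\\
	&=\ell^{-1}\int_I\partial_s\big[(1-s^2)k\,\phi(v)\big]\,ds .
\end{align*}
The last integral is zero, since the bracket is absolutely continuous and vanishes at both ends of $I$.
\end{proof}

From here on $(T,X)$ denotes a linear combination of the four pairs, which we specify by giving $T$. Euler's relations read $wT_w+zT_z=nT$ and $wX_w+zX_z=n\beta X$. Combined with \eqref{hod} they yield
\beq\label{eul}
	n\big[\beta X-(u-c)T\big]=2c\,zT_z,\qquad n\big[\beta X-(u+c)T\big]=-2c\,wT_w .
\eeq
Where $T>0$ we put $\Xi:=XT^{-\beta}$, and we define $q$ by \eqref{q} with $(t,x)=(T,X)$. Then \eqref{hod} and \eqref{eul} give the two identities on which the proof rests:
\beq\label{key}
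	\Xi_w=-\frac{2c}{n}\,T^{-\beta-1}\,(zT_z)\,T_w,\qquad\qquad q-1=-\frac{2wT_w}{nT}.
\eeq

\subsection{Return to the physical plane}
\begin{lemma}\label{invert}
Fix $z=z_0$, and let $J\subset(z_0,\infty)$ be an open interval of $w$-values on which
\beq\label{cond}
	T>0,\qquad zT_z>0,\qquad T_w\neq0 .
\eeq
Then $\Xi$ is strictly monotone on $J$, with $\Xi_wT_w<0$, and the profile
\beq\label{profile}
	(\hat u,\hat c)(\Xi)=T^{-1/n}(u,c),\qquad w\in J,
\eeq
defines a $C^1$ self-similar solution of \eqref{riem} on $\{t>0,\ \xi\in\Xi(J)\}$. If $z_0=z_+$, and $w_+$ is an endpoint of $J$ at which $T=0$ and $X=1$, then $\Xi\to\infty$ as $w\to w_+$ and \eqref{ic} holds.
\end{lemma}
\begin{proof}
The monotonicity follows from \eqref{key}. By homogeneity, $(T,X)$ maps the ray through $(w,z_0)$ bijectively onto the curve $\{t>0,\ \xi=\Xi(w,z_0)\}$. So it maps the open sector formed by these rays bijectively onto $\{t>0,\ \xi\in\Xi(J)\}$. Its Jacobian is $T_wX_z-T_zX_w=2cT_wT_z\neq0$, and hence the inverse is $C^1$. The inverse is self-similar with profile \eqref{profile}. By \eqref{hod}, its level curves $w=\text{const}$ have speed $u+c$ and its level curves $z=\text{const}$ have speed $u-c$. This is \eqref{riem}. The last claim follows from $\Xi=XT^{-\beta}$ and $\Xi^{\lambda-1}T^{-1/n}=X^{\lambda-1}$.
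\end{proof}

\subsection{Outline of construction}\label{outline}
For $\Ma\neq\pm\ell$ we work on the line $z=z_+$ and choose $T$ as follows, with constants $\kappa_1,\kappa_2>0$. The signs in the last column hold for all $w>z_+$ by \eqref{table}.
\beq\label{choice}
\begin{array}{l|l|l|l}
	\Ma>\ell & 0<z_+<w_+ & T=\kappa_1B_+-\kappa_2A_+ & T_w<0\\[2pt]
	|\Ma|<\ell & z_+<0<w_+ & T=\kappa_1A_--\kappa_2A_+ & T_w<0,\ \ T_z<0\\[2pt]
	\Ma<-\ell & z_+<w_+<0 & T=\kappa_1A_--\kappa_2B_- & T_z<0
\end{array}
\eeq
In each row both integrals are positive at $(w_+,z_+)$, so we can fix $\kappa_2/\kappa_1$ to make $T$ vanish there. At that point \eqref{eul} gives $n\beta X=2czT_z=-2cwT_w$, which is positive in each row. After scaling $\kappa_1,\kappa_2$ by a common positive factor, we have
\beq\label{norm}
	T=0\quad\text{and}\quad X=1\qquad\text{at $(w_+,z_+)$.}
\eeq
In the first two rows, Lemma \ref{invert} will produce the entire flow. In the third it produces the flow ahead of the shock, and a multiple of $A_-$ supplies the rest.

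\section{Flows with a physical singularity}\label{phys}
\begin{lemma}\label{vac}
In Lemma \ref{invert}, suppose that $z_0<0$ is the left endpoint of $J$, and that $T$ is a positive multiple of $A_-$ where $w<0$. Then $\Xi\downarrow\xi_v$ as $w\downarrow z_0$, for some finite $\xi_v<0$. Moreover, \eqref{bc} holds and the decay exponent is $\frac12$.
\end{lemma}
\begin{proof}
As $w\downarrow z_0$ we have $c\to0$, and $v\to z_0<0$ uniformly for $|s|\leq1$. Hence $T\to T_0>0$ and $X\to\lambda z_0T_0$, while $T_w$ and $T_z$ have finite negative limits. It follows that $\Xi\to\xi_v:=\lambda z_0T_0^{-1/n}<0$, and \eqref{profile} gives \eqref{bc}. By \eqref{key}, $\Xi_w\sim Kc$. Since $w-z_0=2\ell c$, integration gives $\Xi-\xi_v\sim Kc^2\sim K\hat c^2$.
\end{proof}

The next lemma describes states that can be joined continuously to the vacuum on their left.

\begin{lemma}\label{attach}
There is a continuous function $g:(-\infty,-\ell]\to(0,1]$, equal to $1$ only at $-\ell$ and with $g(-\ell)=1$, that has the following property. Suppose
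\beq\label{match}
	c_*>0,\qquad u_*\leq-\ell c_*,\qquad \frac{\beta\xi_*-u_*}{c_*}=g\Big(\frac{u_*}{c_*}\Big).
\eeq
Then for some $\xi_v<\min(0,\xi_*)$ there is a $C^1$ self-similar solution of \eqref{riem} on $\xi_v<\xi<\xi_*$ that satisfies \eqref{bc}, has decay exponent $\frac12$, and has $(\hat u,\hat c)\to(u_*,c_*)$ as $\xi\uparrow\xi_*$.
\end{lemma}
\begin{proof}
Take $T=A_-$ on $\{w\leq0\}$. There $q$ is continuous and homogeneous of degree $0$, so it has the form $q=g(u/c)$. Since $T_w<0$, \eqref{key} shows that $q\leq1$, with equality exactly when $w=0$. Also, by \eqref{TX},
\[
	cTq=\beta X-uT=-\beta\big(1+\ell(1-\lambda)\big)\,c\int_{-1}^1s\,\phi_-(v)k\,ds>0,
\]
because $k$ is even and $\phi_-(v)$ is strictly decreasing in $s$.

Given \eqref{match}, let $w_*,z_*$ be the Riemann invariants of $(u_*,c_*)$. Multiply $(T,X)$ by the positive constant that makes $T=1$ at this state. This does not change $q$, so $X=\xi_*$ there. Now apply Lemmas \ref{invert} and \ref{vac} with $z_0=z_*$ and $J=(z_*,w_*)$, where \eqref{cond} holds by \eqref{table}.
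\end{proof}

\section{Jump and entropy conditions}\label{jumps}
Consider a jump along a curve $\xi=\text{const}$. By scaling it is enough to look at time $t=1$, when its speed is $\beta\xi$. Subscripts $L$ and $R$ refer to its two sides. In terms of \eqref{q}, the Rankine-Hugoniot relations are
\beq\label{rh}
	\rho_Lc_Lq_L=\rho_Rc_Rq_R,\qquad
	\rho_Lc_L^2\big(q_L^2+\tfrac1\gamma\big)=\rho_Rc_R^2\big(q_R^2+\tfrac1\gamma\big).
\eeq
The Lax condition $u_L+c_L>\beta\xi>u_R+c_R$ for a 2-shock is $q_L<1<q_R$.

\begin{lemma}\label{shock}
To each $(\xi,u_R,c_R)$ with $c_R>0$ and $q_R\geq1$ one can assign, continuously, a state with $u_L\geq u_R$ and $c_L\geq c_R$, in such a way that:
\begin{itemize}
	\item[(i)] the two states coincide if $q_R=1$, and form an admissible 2-shock if $q_R>1$;
	\item[(ii)] $q_L$ depends only on $q_R$, and $q_L\to0$ as $q_R\to\infty$.
\end{itemize}
\end{lemma}
\begin{proof}
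Let $r=\rho_L/\rho_R\geq1$, so that $c_L=r^{1/\ell}c_R$. The relations \eqref{rh} become $q_L=r^{-(\gamma+1)/2}q_R$ and $q_R^2(1-r^{-1})=(r^\gamma-1)/\gamma$. They are satisfied by the positive numbers with
\[
	q_R^2=\frac{r}{r-1}\int_1^ry^{\gamma-1}\,dy,\qquad q_L^2=\frac1{r-1}\int_1^ry^{-\gamma-1}\,dy ,
\]
where $q_R=q_L=1$ for $r=1$. These formulas involve the mean values over $[1,r]$ of an increasing and of a decreasing function. So as $r$ goes from $1$ to $\infty$, $q_R$ increases strictly from $1$ to $\infty$ and $q_L$ decreases strictly from $1$ to $0$. Thus $q_R$ determines $r$, and with it $c_L$ and $u_L=\beta\xi-c_Lq_L$, continuously. Finally, $u_L-u_R=c_Rq_R(1-r^{-1})\geq0$.
\end{proof}

\section{Resolution of the initial value problem}\label{resolution}
We first record the flows in the borderline cases $\Ma=\pm\ell$. With $u=\pm\ell c$, one Riemann invariant vanishes and \eqref{riem} reduces to Burgers' equation $c_t\pm(\ell+1)cc_x=0$. Its solution is given implicitly by $x=(c/c_+)^{n+1}\pm(\ell+1)ct$. This simple wave is self-similar, with profile
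\beq\label{simple}
	\xi=f_\pm(\hat c):=(\hat c/c_+)^{n+1}\pm(\ell+1)\hat c,\qquad \hat u=\pm\ell\hat c .
\eeq
It defines a $C^1$ solution for $\hat c$ in any half-line on which $f_\pm'>0$, and it satisfies \eqref{ic}.

\subsection{Continuous flow for $\Ma\geq\ell$}
If $\Ma=\ell$, then $f_+'>0$ on $(0,\infty)$, and \eqref{simple} defines the flow for all $\xi>0$. It has $\hat c\sim\xi/(\ell+1)$ as $\xi\downarrow0$, so \eqref{bc} holds with $\xi_v=0$ and the decay exponent is $1$.

Let $\Ma>\ell$, and take $J=(z_+,w_+)$. Since $T_w<0$, \eqref{norm} gives $T>0$ on $J$, and then $zT_z=nT-wT_w>0$. So Lemma \ref{invert} applies, and it remains to let $w\downarrow z_+$, that is, $c\downarrow0$. In this limit $A_+$ stays bounded. Taking $v$ as the variable of integration, we find
\[
	B_+=(\ell c)^{-\ell}\int_0^{z_+}v^n\big[(w-v)(z_+-v)\big]^{\frac{\ell-1}2}\,dv\sim Kc^{-\ell}.
\]
Hence $T\sim Kc^{-\ell}\to\infty$. Since $X_w/T_w=u-c\to z_+$, l'H\^opital's rule gives $X\sim z_+T$. Therefore
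\[
	\Xi\sim z_+T^{-1/n}\to0,\qquad \hat u=uT^{-1/n}\to0,\qquad
	\hat c=cT^{-1/n}\sim KT^{-\frac1\ell-\frac1n}\sim K\,\Xi^{1+\frac n\ell}.
\]
Thus $\Xi(J)=(0,\infty)$, \eqref{bc} holds with $\xi_v=0$, and the decay exponent is $1+n/\ell$. This proves (a).

\subsection{Continuous flow for $-\ell\leq\Ma<\ell$}
Let $|\Ma|<\ell$, and again take $J=(z_+,w_+)$. The conditions \eqref{cond} follow at once from \eqref{choice} and \eqref{norm}, and $T=\kappa_1A_-$ where $w<0$. Lemmas \ref{invert} and \ref{vac} give the required solution, which is $C^1$ on all of $\xi>\xi_v$.

If $\Ma=-\ell$, substituting \eqref{simple} into \eqref{q} gives $q+1=f_-'(\hat c)/n$. Since $f_-'$ increases from $-(\ell+1)$ to $\infty$, there is a $c_*>0$ with $f_-'(c_*)=2n$, and $f_-'>0$ on $[c_*,\infty)$. We use the simple wave for $\xi\geq\xi_*:=f_-(c_*)$. At $\xi_*$ it has $\hat u/\hat c=-\ell$ and $q=1=g(-\ell)$, so Lemma \ref{attach} extends it continuously to the vacuum. This proves (b).

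\subsection{Discontinuous flow for $\Ma<-\ell$}
On the line $z=z_+$ we now have $zT_z>0$. At $w=w_+<0$ Euler's relation gives $wT_w=-zT_z<0$, so $T_w>0$ there. At $w=0$ the gradient of $B_-$ vanishes, so $T_w<0$ there. Let $w_0\in(w_+,0)$ be the first zero of $T_w$ to the right of $w_+$. Then $T>0$ on $(w_+,w_0]$, and Lemma \ref{invert} with $J=(w_+,w_0)$ gives a flow that satisfies \eqref{ic}. By \eqref{key},
\[
	q\to\infty\ \text{ as $w\downarrow w_+$},\qquad q>1\ \text{ on $J$},\qquad q=1\ \text{ at $w_0$}.
\]

For $w\in(w_+,w_0]$ put $\xi=\Xi$ and $(u_R,c_R)=T^{-1/n}(u,c)$, so that $q_R=q$. Let $(u_L,c_L)$ be the state assigned by Lemma \ref{shock}. The ratio $u_R/c_R=\ell+z_+/c$ increases with $w$, and $w<0$, so $\Ma<u_R/c_R<-\ell$. As $u_L\geq u_R$, $u_R<0$ and $c_L\geq c_R$, we also have
\[
	u_L/c_L\geq u_R/c_R>\Ma .
\]
Extend $g$ continuously by setting $g=1$ on $(-\ell,\infty)$. Then $g$ has a positive lower bound on $[\Ma,\infty)$. Consider the continuous function
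\[
	h(w):=q_L-g(u_L/c_L),\qquad w_+<w\leq w_0 .
\]
It is negative near $w_+$, because $q_L\to0$ there. At $w_0$ the two states coincide, so $h(w_0)=1-g(u_R/c_R)>0$. Hence $h(w_s)=0$ for some $w_s\in J$. Let $\xi_s$ be the value of $\Xi$ at $w_s$.

At $w_s$ we have $q_R>1$, so the two states form an admissible 2-shock and $g(u_L/c_L)=q_L<1$. This forces $u_L<-\ell c_L$, and therefore $(\xi_s,u_L,c_L)$ satisfies \eqref{match}. We keep the flow constructed above for $\xi>\xi_s$, and use the flow of Lemma \ref{attach} for $\xi_v<\xi<\xi_s$. The result has exactly one jump, and it has a physical singularity at $\xi_v$. Finally,
\[
	\beta\xi_s=u_L+q_Lc_L<(1-\ell)c_L\leq0,
\]
so $\xi_v<\xi_s<0$. This proves (c).

The last sentence of Theorem \ref{thm} follows by comparing the exponents $1+n/\ell$, $1$ and $\frac12$ with $1-\lambda\in(0,1)$. \qed

\end{document}
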